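\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{Real multisingularities of wave fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\K}{\boldsymbol{K}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\begin{document}
\begin{abstract}
We study how many of the multiple tangencies counted by the formulas of
de Jonqui\`eres and Salmon can be real. In every degree and dimension we
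construct a real rational curve for which the multitangent hyperplanes
of all types are real at the same time. On an arbitrary real curve with a
real point, we show that the proportion of real ones can be made to tend
to $1$ as the degree grows. We also construct real hypersurfaces and
complete intersections, of any degrees and dimension, for which all the
lines through a given point with prescribed contacts are real. The
examples come from applying the heat operator to degenerate families,
which splits each multiple solution along the zeros of Hermite
polynomials. As an application, we obtain algebraic wave fronts whose
zero-dimensional strata consist of real points only.
\end{abstract}
\maketitle

\section{Introduction}
All varieties in this paper are complex. If a variety is defined over
$\R$, its points fixed by complex conjugation are called {\em real}.
We write $(a)_l=a(a-1)\cdots(a-l+1)$ and $(a)_0=1$.
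A {\em type\/} is a non-empty sequence $\mu=(m_1,\dots,m_r)$ of integers
$m_i\ge2$. We put $|\mu|=\sum m_i$ and call $|\mu|-r$ the
{\em codimension\/} of $\mu$. The number of permutations of
$\{1,\dots,r\}$ which leave $\mu$ unchanged is denoted by $a(\mu)$.

Let $F(x,z)$ be a family of functions of one variable $z$, with $n$
parameters $x$. The parameters for which $F(x,\cdot)$ has a multiple
zero form the {\em discriminant}, which for a general family is a wave
front (see \cite{AGV}). Its zero-dimensional strata are indexed by the
types of codimension $n$. At a point of type $\mu$, the function
$F(x,\cdot)$ has zeros of orders $m_1,\dots,m_r$, and $r$ branches of the
front meet, with singularities $A_{m_1-1},\dots,A_{m_r-1}$.
For $n=2$, the points of types $(3)$ and $(2,2)$ are the cusps and the
nodes.

Two such families are classical. The first consists of the hyperplane
sections of a curve in $P^n$. Its points of type $\mu$ are counted by the
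formula of de Jonqui\`eres, and for rational curves also by a formula of
Hilbert \cite{Hi}. The second consists of the intersections of a
hypersurface in $P^{n+1}$ with the lines through a point. Its
discriminant is the apparent contour, and for surfaces the counts are
found in Salmon's treatise \cite{Sa}.

We ask whether these families can be chosen over $\R$ so that all the
counted points are real. This is a case of Fulton's question on the
reality of enumerative problems \cite{Fu}. The answer is not always
positive: by Klein's theorem \cite{Kl}, at most one third of the flexes
of a smooth real plane curve are real. We give a positive answer for
rational curves (Corollary~\ref{cor:rational}), and for hypersurfaces and
complete intersections (Theorem~\ref{thm:lines} and
Corollary~\ref{cor:ci}). There is no restriction on the degree or the
dimension, and one example serves for all types at once. For a curve of
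positive genus we prove less, namely that the leading term of
de Jonqui\`eres' formula is realized by real points
(Theorem~\ref{thm:curves} and Corollary~\ref{cor:asymptotic}).

For the single type $\mu=(n+1)$, real rational curves having only real
solutions exist by Sottile's theorem \cite{So}. They are studied by
Kharlamov and Sottile \cite{KS}, and Mukhin, Tarasov and Varchenko
\cite{MTV} proved that a linear system on $P^1$ whose ramification points
are all real is itself real. The apparent contours of real cubic surfaces
were classified by Finashin and Kharlamov \cite{FK}. Esterov, Vladimirov
and Yuran \cite[Section~1]{EVY} ask whether the cusps of the contour can
all be real for surfaces of each degree $d$. They report that this is
classical for $d=3$ and has been checked by computer for $d=4$.

As in many proofs of reality (for example \cite{RTV,So}), we perturb a
degenerate configuration. Its solutions are real but highly multiple, and
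the difficulty is to split all of them into real ones by a single
perturbation. We do this with the heat operator
$\exp(\tau^2\partial_z^2/2)$ (see Section~\ref{sec:heat}). The role of the
Hermite polynomials at a multiple zero of a solution of the heat equation
is well known (see \cite{An}). Operators in $\partial_z$ were used by Nuij
\cite{Nu} for the opposite purpose of separating the roots of hyperbolic
polynomials.

In the last section we apply the results to wave fronts. In particular,
we obtain surfaces of every degree whose apparent contours have only real
cusps and real nodes, which answers the question in \cite{EVY}.

\section{Reality of multiple contacts}\label{sec:results}

Let $C$ be a smooth connected projective curve of genus $g$, and let $L$
be a line bundle of degree $d$ with $H^1(C,L)=0$. We put $N=d-g$, so that
$\dim H^0(L)=N+1$. For a type $\mu$ of codimension $n$ and a subspace
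$V\subset H^0(L)$ of dimension $n+1$, we set
\[
  Z_\mu(V):=\bigl\{([F],p_1,\dots,p_r)\in P(V)\times C^r\,;\,
     \dv F\ge m_1p_1+\dots+m_rp_r\bigr\}.
\]
Where the $p_i$ are distinct, this set is defined, in local coordinates
and frames, by the $n+r$ equations
\begin{equation}\label{eq:curve}
   F^{(l)}(p_i)=0\qquad(1\le i\le r,\ 0\le l<m_i).
\end{equation}
A point of $Z_\mu(V)$ is called {\em nondegenerate\/} if the $p_i$ are
distinct and the Jacobian matrix of \eqref{eq:curve} is invertible there.

Suppose that $r\le N-n$ and $d-|\mu|>2g-2$. Then for general $V$ the set
$Z_\mu(V)$ consists of
\begin{equation}\label{eq:dJ}
  \delta_\mu:=m_1\cdots m_r\sum_{S\subset\{1,\dots,r\}}
     (g)_{|S|}\,(N-n)_{r-|S|}\prod_{i\in S}m_i
\end{equation}
nondegenerate points (see the appendix). Our first theorem says that the
term $S=\emptyset$ can be realized by real points.

\begin{theorem}\label{thm:curves}
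 Suppose that $C$ and $L$ are defined over $\R$, that $C$ has a real
 point, and that $N\ge2$. Then there is a non-empty open set of real flags
 \[
    V_1\subset\dots\subset V_{N-1}\subset H^0(L),\qquad \dim V_n=n+1,
 \]
 with the following property. For each type $\mu=(m_1,\dots,m_r)$ of
 codimension $n$ with $r\le N-n$, the set $Z_\mu(V_n)$ contains at least
 $m_1\cdots m_r\,(N-n)_r$ real nondegenerate points.
\end{theorem}

\begin{corollary}\label{cor:rational}
 Let $d\ge2$. There is a non-empty open set of real flags
 $V_1\subset\dots\subset V_{d-1}$ in the space of binary forms of degree
 $d$ with the following property. For each type $\mu$ with $|\mu|\le d$
 and of codimension $n$, the complex projective space $P(V_n)$ contains
 exactly
 \[
     \frac{m_1\cdots m_r\,(d-n)_r}{a(\mu)}
 \]
 forms with $r$ distinct zeros of orders at least $m_1,\dots,m_r$.
 All these forms are real, all their zeros are real, and the orders of
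 the zeros are exactly $m_1,\dots,m_r,1,\dots,1$.
\end{corollary}

For instance, for $d\ge4$ there is a real rational curve of degree $d$ in
$P^3$ whose $4(d-3)$ hyperosculating planes, $6(d-3)(d-4)$ osculating
planes with a second tangency, and $\frac43(d-3)(d-4)(d-5)$ tritangent
planes are all real and meet the curve in real points only.

\begin{corollary}\label{cor:asymptotic}
 Fix $n\ge1$ and a real curve $C$ with a real point. For each real line
 bundle $L$ of sufficiently large degree $d$, there is a real subspace
 $V\subset H^0(L)$ of dimension $n+1$ such that, for every type $\mu$ of
 codimension $n$, the set $Z_\mu(V)$ has $\delta_\mu$ points, and the
 proportion of real ones among them is $1-O(1/d)$.
 The implied constant depends only on $n$ and $g$.
\end{corollary}

\begin{remark}
 For $g>0$ we do not decide whether all the $\delta_\mu$ points can be
 real when $d$ is large. For small $d$ they cannot, since a smooth real
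 plane cubic has three real flexes out of nine.
\end{remark}

We turn to the second family. Fix positive integers $n$ and
$d_1,\dots,d_c$. Let $[x:z]=[x_0:\dots:x_n:z]$ be the coordinates of
$P^{n+1}$, and let $o=[0:\dots:0:1]$. For $\K=\R$ or $\C$, we denote by
$\cP_{\K}$ the affine space of tuples $F=(F_1,\dots,F_c)$, where
$F_j\in\K[x,z]$ is homogeneous of degree $d_j$ and monic in $z$. These
define the tuples of hypersurfaces $X_j=\{F_j=0\}$ which do not pass
through $o$. The lines through $o$ are parametrized by $[x]\in P^n$.

A {\em contact matrix\/} is an $r\times c$ matrix $M=(m_{ij})$ of
non-negative integers such that
\[
   \sum_j m_{ij}\ge2\quad(1\le i\le r),\qquad
   k_j:=\sum_i m_{ij}\le d_j\quad(1\le j\le c),\qquad
   \sum_{i,j}m_{ij}=n+r.
\]
Since $r\le n$, there are only finitely many of them. We set
\[
  Z_M(F):=\Bigl\{[x:z_1:\dots:z_r]\in P^{n+r}\,;\,
   \prod_i(z-z_i)^{m_{ij}}\text{ divides }F_j(x,z)\text{ for all }j\Bigr\}.
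\]
As $F_j(0,z)=z^{d_j}$, we have $x\ne0$ on $Z_M(F)$. Where the $z_i$ are
distinct, $Z_M(F)$ is defined by the $n+r$ equations
\begin{equation}\label{eq:lines}
   \partial_z^lF_j(x,z_i)=0\qquad(0\le l<m_{ij}),
\end{equation}
and {\em nondegenerate\/} points are defined as before.
A real point of $Z_M(F)$ is called {\em clean\/} if each $F_j(x,\cdot)$
has only real zeros and has order exactly $m_{ij}$ at $z_i$, and the
product $(F_1\cdots F_c)(x,\cdot)$ has no multiple zeros other than
$z_1,\dots,z_r$.

\begin{theorem}\label{thm:lines}
 There is a non-empty open set $\cU\subset\cP_{\R}$ such that, for each
 $F\in\cU$ and each contact matrix $M$, the set $Z_M(F)$ consists of
 exactly
 \[
      (d_1)_{k_1}\cdots(d_c)_{k_c}
 \]
 points, all of which are real, nondegenerate and clean.
 This is also the number of points of $Z_M(F)$ for general
 $F\in\cP_{\C}$.
\end{theorem}

\begin{corollary}\label{cor:ci}
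 For $c\le n$ and any degrees $d_1,\dots,d_c$, there is a smooth real
 complete intersection $X\subset P^{n+1}\setminus\{o\}$ of these degrees
 with the following property. Let $\mu=(m_1,\dots,m_r)$ be a sequence of
 integers with $cm_i\ge2$ and $\sum_i(cm_i-1)=n$. Then exactly
 \[
     \frac{(d_1)_{|\mu|}\cdots(d_c)_{|\mu|}}{a(\mu)}
 \]
 lines through $o$ meet $X$ at $r$ distinct points with multiplicities at
 least $m_1,\dots,m_r$. All these lines and points are real.
\end{corollary}

Here $|\mu|$ and $a(\mu)$ are defined as for types. For example, a real
complete intersection surface in $P^4$ can be projected to $P^3$ so that
its $(d_1)_2(d_2)_2$ pinch points and its $(d_1)_3(d_2)_3/6$ triple points
are all real. The assertions of this section are proved in
Section~\ref{sec:proof}.

\section{The heat operator and Hermite polynomials}\label{sec:heat}

For $\tau\in\C$, the operator $H_\tau:=\exp(\tau^2\partial_z^2/2)$ acts
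on polynomials in $z$. Let $d\gamma=(2\pi)^{-1/2}e^{-w^2/2}\,dw$ be the
Gaussian measure on $\R$. The Hermite polynomials
\[
    \He_m(w):=\exp(-\partial_w^2/2)\,w^m
\]
are the monic orthogonal polynomials for $\gamma$. In particular, $\He_m$
has $m$ simple real zeros (see \cite{Sz}).
Taylor's formula gives $(H_\tau P)(u)=\int P(u+\tau w)\,d\gamma(w)$ for
each polynomial $P$. Differentiating and integrating by parts, we get
\begin{equation}\label{eq:gauss}
   \tau^l(\partial_z^lH_\tau P)(u)=\int P(u+\tau w)\He_l(w)\,d\gamma(w).
\end{equation}

A holomorphic function is called {\em real\/} if it takes real values at
real points. The next lemma describes the zeros of $P$ when $H_\tau P$
has a multiple zero.

\begin{lemma}\label{lem:cluster}
 Let $P(x,z)=A(x,z)G(x,z)$, where $A$ and $G$ are polynomials in $z$ whose
 coefficients are real holomorphic functions near $x^0\in\R^n$. Suppose
 that $A$ is monic of degree $m\ge1$ and that $G(x^0,u^0)\neq0$, where
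 $u^0\in\R$. Then there are real holomorphic functions $h_1,\dots,h_m$ of
 $(\tau,x,u)$ on a neighborhood $\Omega$ of $(0,x^0,u^0)$ with the
 following properties.
 \begin{enumerate}
  \item The values of $h_1,\dots,h_m$ are distinct at each point, and for
        $\tau=0$ they are the zeros of $\He_m$.
  \item On $\Omega\cap\{\tau\ne0\}$, the equations
        \begin{equation}\label{eq:multiple}
            (\partial_z^lH_\tau P)(x,u)=0\qquad(0\le l<m)
        \end{equation}
        are equivalent to the identity of polynomials in $z$
        \begin{equation}\label{eq:roots}
            A(x,z)=\prod_{k=1}^m\bigl(z-u-\tau h_k(\tau,x,u)\bigr).
        \end{equation}
        More precisely, the left sides of \eqref{eq:multiple} are obtained
        from the $m$ coefficients of the difference of the two sides of
        \eqref{eq:roots} by an invertible holomorphic matrix.
 \end{enumerate}
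\end{lemma}

\begin{proof}
 Consider the bilinear form
 \[
    \langle p,q\rangle:=\int p(w)q(w)G(x,u+\tau w)\,d\gamma(w)
 \]
 on polynomials in $w$. It is holomorphic in $(\tau,x,u)$, and for
 $\tau=0$ it is $G(x,u)$ times the inner product of $L^2(\gamma)$. So near
 $(0,x^0,u^0)$ it is nondegenerate on the polynomials of degree less than
 $m$. Hence there is a unique monic polynomial $q$ of degree $m$
 orthogonal to them. Its coefficients are real holomorphic functions of
 $(\tau,x,u)$, and $q=\He_m$ for $\tau=0$. We let $h_1,\dots,h_m$ be the
 zeros of $q$. Since the zeros of $\He_m$ are real and simple, the implicit
 function theorem gives (1), and shows that the $h_k$ are real holomorphic
 functions.

 For $\tau\ne0$, the polynomial $p(w):=\tau^{-m}A(x,u+\tau w)$ is monic of
 degree $m$. By \eqref{eq:gauss},
 \[
    \tau^{l-m}(\partial_z^lH_\tau P)(x,u)=\langle p,\He_l\rangle
       =\langle p-q,\He_l\rangle\qquad(0\le l<m).
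 \]
 As $\deg(p-q)<m$, these $m$ quantities are obtained from the coefficients
 of $p-q$ by an invertible matrix. The difference of the two sides of
 \eqref{eq:roots} is $\tau^m(p-q)\bigl((z-u)/\tau\bigr)$, which proves (2).
\end{proof}

There is no global heat operator on a curve of positive genus. We use
instead a local truncation of its inverse. Fix $d\ge1$. For a function $f$
holomorphic near $z=0$, we set
\begin{equation}\label{eq:phi}
   \varphi^\tau(f):=\sum_{l=0}^{d}\frac1{l!}
      \Bigl(-\frac{\tau^2}{2}\Bigr)^{l}f^{(2l)}(0).
\end{equation}
Thus $\varphi^0(f)=f(0)$.

\begin{lemma}\label{lem:functional}
 Let $1\le m\le d$, and let $f=(z-\tau y)^mG(z,\tau,y)$, where $G$ is
 holomorphic near $(0,0,y^0)$ and may depend holomorphically on further
 parameters. Then $\tau^{-m}\varphi^\tau(f)$ extends holomorphically to
 $\tau=0$, where it is equal to $G(0,0,y)\He_m(-y)$.
\end{lemma}

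\begin{proof}
 The number $\tau^{2l}f^{(2l)}(0)$ is the derivative of order $2l$ at
 $w=0$ of
 \[
     f(\tau w)=\tau^m(w-y)^mG(\tau w,\tau,y).
 \]
 So $\tau^{-m}\varphi^\tau(f)$ is holomorphic. At $\tau=0$ it is $G(0,0,y)$
 times the value of $\exp(-\partial_w^2/2)(w-y)^m=\He_m(w-y)$ at $w=0$.
 The truncation has no effect, because $m\le d$.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
 We choose distinct real points $a_1,\dots,a_N$ of $C$ such that
 \begin{equation}\label{eq:general}
    \dim H^0\Bigl(L-\sum_jb_ja_j\Bigr)=\max\Bigl(N+1-\sum_jb_j,\ 0\Bigr)
 \end{equation}
 for all integers $0\le b_j\le N+1$. They can be chosen one after another.
 Indeed, $C$ has infinitely many real points, while a non-zero space of
 sections has the vanishing orders $0,1,2,\dots$ at all but finitely many
 points, since its Wronskian is not identically zero.

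 At each $a_j$ we fix a real local coordinate $z$ vanishing at $a_j$ and a
 real local frame of $L$. Then \eqref{eq:phi} defines a linear form
 $\varphi_j^\tau$ on $H^0(L)$. By \eqref{eq:general}, the forms
 $\varphi_1^\tau,\dots,\varphi_N^\tau$ are independent for $\tau=0$, and
 hence for small $\tau$. For small real $\tau$ we obtain a real flag
 \[
     V_n^\tau:=\bigcap_{j=1}^{N-n}\ker\varphi_j^\tau
     \qquad(1\le n\le N-1).
 \]

 Fix a type $\mu$ of codimension $n$, put $k=N-n$, and fix distinct indices
 $j_1,\dots,j_r\in\{1,\dots,k\}$. The divisor
 \[
     D:=a_1+\dots+a_k+\sum_{i=1}^r(m_i-1)a_{j_i}
 \]
 has degree $N$. By \eqref{eq:general}, the space $H^0(L-D)$ is spanned by
 one real section $F^0$, which vanishes at $a_{j_i}$ to order exactly
 $m_i$. We choose a real linear form $\nu$ on $H^0(L)$ with $\nu(F^0)=1$.

 Let $y=(y_1,\dots,y_r)$ vary in a bounded open subset of $\C^r$, and let
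 $p_i$ be the point with coordinate $\tau y_i$ near $a_{j_i}$. Consider the
 linear equations
 \begin{equation}\label{eq:linear}
   \nu(F)=1,\qquad F^{(l)}(p_i)=0\quad(l<m_i),\qquad
   \varphi_j^\tau(F)=0\quad(j\le k,\ j\ne j_1,\dots,j_r)
 \end{equation}
 for $F\in H^0(L)$. Their number is $1+(n+r)+(k-r)=N+1$, and for $\tau=0$
 their only solution is $F^0$. So for small $\tau$ their matrix is
 invertible, and they have a unique solution $F(\tau,y)$, which is
 holomorphic in $(\tau,y)$ and real for real $(\tau,y)$.

 This section belongs to $V_n^\tau$ if and only if it is annihilated by
 $\varphi_{j_1}^\tau,\dots,\varphi_{j_r}^\tau$. Near $a_{j_i}$ we have
 $F(\tau,y)=(z-\tau y_i)^{m_i}G_i(z,\tau,y)$, where $G_i$ is holomorphic.
 The value $\beta_i:=G_i(0,0,y)$ is the leading Taylor coefficient of $F^0$
 at $a_{j_i}$, and so is a non-zero constant. By
 Lemma~\ref{lem:functional}, the functions
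 \[
     E_i(\tau,y):=\tau^{-m_i}\varphi_{j_i}^\tau\bigl(F(\tau,y)\bigr)
     \qquad(1\le i\le r)
 \]
 are real and holomorphic, and $E_i(0,y)=\beta_i\He_{m_i}(-y_i)$. Thus the
 system $E(0,y)=0$ has $m_1\cdots m_r$ solutions, all real and with
 invertible Jacobian matrix. We take the range of $y$ to contain them. By
 the implicit function theorem, $E(\tau,y)=0$ has $m_1\cdots m_r$ such
 solutions for each small real $\tau$.

 For $\tau\ne0$ these solutions give distinct real points of
 $Z_\mu(V_n^\tau)$. To see that they are nondegenerate, consider the system
 in $(F,p_1,\dots,p_r)$ formed by \eqref{eq:linear} and
 $\varphi_{j_i}^\tau(F)=0$. Its Jacobian matrix is invertible, because the
 elimination of $F$ by \eqref{eq:linear} leaves the equations
 $\tau^{m_i}E_i=0$. On the other hand, the elimination of the equations
 $\nu(F)=1$ and $\varphi_j^\tau(F)=0$ $(j\le k)$ leaves \eqref{eq:curve} on
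 an affine chart of $P(V_n^\tau)\times C^r$.

 There are $(k)_r$ choices of $(j_1,\dots,j_r)$. Different choices give
 different points, as $p_i$ is close to $a_{j_i}$. Since there are finitely
 many types, one small $\tau\neq0$ serves for all of them. Real
 nondegenerate points persist under small real changes of the flag, by the
 implicit function theorem. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
 We apply Theorem~\ref{thm:curves} to $C=P^1$ and $L=\mathcal O(d)$. Then
 $N=d$, and \eqref{eq:dJ} reduces to $\delta_\mu=m_1\cdots m_r\,(d-n)_r$.
 A non-empty open set of real flags is Zariski dense. So, after shrinking
 it, we may assume that each $Z_\mu(V_n)$ has exactly $\delta_\mu$ points
 (Proposition~\ref{prop:dJ}). These are then the real points constructed
 above.

 Taking $\tau$ and the open set small, we may assume that each of the
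 corresponding forms $F$ is close to a form $F^0$ with $\dv F^0=D$. Thus $F$
 has exactly $m_i$ zeros near $a_{j_i}$, and they all lie at $p_i$. It also
 has exactly one zero near each of the other points $a_j$ $(j\le d-n)$,
 which must be real. Consequently $[F]$ determines $(p_1,\dots,p_r)$ up to
 the $a(\mu)$ permutations that preserve $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
 For large $d$, Theorem~\ref{thm:curves} and Proposition~\ref{prop:dJ}
 apply to all the types of codimension $n$. We take $V=V_n$ for a general
 flag in the open set of the theorem. The term $S=\emptyset$ of
 \eqref{eq:dJ} is a polynomial of degree $r$ in $d$, and the other terms
 have smaller degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
 Let $\Lambda$ be the disjoint union of sets $\Lambda_1,\dots,\Lambda_c$
 with $|\Lambda_j|=d_j$. We choose real linear forms $\ell_\alpha(x)$
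 $(\alpha\in\Lambda)$. To a forest with vertex set $\Lambda$ we attach the
 {\em differences\/} $\ell_\alpha-\ell_\beta$, one for each edge
 $\alpha\beta$. We require the following.
 \begin{enumerate}
  \item[(G$_1$)] The differences of each forest with $n$ edges, together
        with $x_0$, are linearly independent.
  \item[(G$_2$)] The differences of each forest with $n+1$ edges are
        linearly independent.
 \end{enumerate}
 The differences of any one forest can be prescribed arbitrarily, so a
 general choice satisfies both conditions. We define $F^\tau\in\cP_{\C}$ by
 \begin{equation}\label{eq:F}
    F_j^\tau:=\exp\Bigl(\frac{\tau^2x_0^2}{2}\,\partial_z^2\Bigr)
       \prod_{\alpha\in\Lambda_j}\bigl(z-\ell_\alpha(x)\bigr).
 \end{equation}
 It is real for real $\tau$. Fix a contact matrix $M$.

 {\em Step 1: the points of $Z_M(F^0)$.}
 Let $B=(B_{ij})$ be a family of pairwise disjoint subsets
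 $B_{ij}\subset\Lambda_j$ with $|B_{ij}|=m_{ij}$, and put
 $B_i=\bigcup_jB_{ij}$. By unique factorization, a point lies in
 $Z_M(F^0)$ if and only if it satisfies
 \begin{equation}\label{eq:B}
      \ell_\alpha(x)=z_i\qquad(1\le i\le r,\ \alpha\in B_i)
 \end{equation}
 for some $B$. Choose a spanning tree on each $B_i$. The resulting forest
 has $\sum_i(|B_i|-1)=n$ edges, and \eqref{eq:B} forces its differences to
 vanish. By (G$_1$), the system \eqref{eq:B} has exactly one solution
 $q_B\in P^{n+r}$. This point is real and lies in the chart $x_0=1$, which
 we use from now on. In this chart \eqref{eq:B} is an affine system with an
 invertible matrix.

 At $q_B$, two forms $\ell_\alpha$ and $\ell_\beta$ $(\alpha\ne\beta)$ take
 the same value only if $\alpha$ and $\beta$ lie in the same $B_i$.
 Otherwise we could add the edge $\alpha\beta$ to the forest and contradict
 (G$_2$). Hence the $z_i$ are distinct at $q_B$, this point is clean, and
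 it determines $B$. The number of families $B$ is
 \begin{equation}\label{eq:numberB}
      \prod_j(d_j)_{k_j}\Big/\prod_{i,j}m_{ij}!\,.
 \end{equation}

 {\em Step 2: the splitting of $q_B$.}
 Write $q_B=(x^0,z_1^0,\dots,z_r^0)$. For each pair $(i,j)$ with
 $m_{ij}>0$, we apply Lemma~\ref{lem:cluster} with $u^0=z_i^0$,
 \[
    A=\prod_{\alpha\in B_{ij}}(z-\ell_\alpha),\qquad
    G=\prod_{\alpha\in\Lambda_j\setminus B_{ij}}(z-\ell_\alpha).
 \]
 By Step 1 we have $G(x^0,z_i^0)\ne0$. Let $h^{ij}_k$ be the functions given
 by the lemma. Then, for small $\tau\neq0$, a point of a fixed small
 neighborhood $W_B$ of $q_B$ lies in $Z_M(F^\tau)$ if and only if there are
 bijections $\sigma_{ij}\colon B_{ij}\to\{1,\dots,m_{ij}\}$ such that
 \begin{equation}\label{eq:sigma}
    \ell_\alpha(x)=z_i+\tau\,h^{ij}_{\sigma_{ij}(\alpha)}(\tau,x,z_i)
    \qquad(\alpha\in B_{ij})
 \end{equation}
 for all $(i,j)$.

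 For each choice of $\sigma=(\sigma_{ij})$, the system \eqref{eq:sigma} is
 holomorphic at $\tau=0$, where it reduces to \eqref{eq:B}. We take $W_B$
 small and invariant under conjugation. By the implicit function theorem,
 for small $\tau$ the system \eqref{eq:sigma} has exactly one solution in
 $W_B$, and its Jacobian matrix is invertible there. By uniqueness, the
 solution is real when $\tau$ is real. For $\tau\ne0$, different $\sigma$
 give different solutions, because $h_1^{ij},\dots,h^{ij}_{m_{ij}}$ take
 distinct values.

 These solutions are nondegenerate points of $Z_M(F^\tau)$. Indeed, the
 numbers $\ell_\alpha(x)$ $(\alpha\in B_{ij})$ are distinct at a solution,
 and the map from the ordered zeros of a monic polynomial to its
 coefficients is locally biholomorphic where the zeros are distinct. So the
 Jacobian matrix of the coefficient equations \eqref{eq:roots} is obtained
 from that of \eqref{eq:sigma} by an invertible factor. By
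 Lemma~\ref{lem:cluster}\,(2), the same holds for the Jacobian matrix of
 \eqref{eq:lines}. Thus, for small real $\tau\ne0$, the set
 $Z_M(F^\tau)\cap W_B$ consists of $\prod m_{ij}!$ real nondegenerate
 points.

 {\em Step 3: there are no other points.}
 The pairs $(F,q)$ with $q\in Z_M(F)$ form a closed subset of
 $\cP_{\C}\times P^{n+r}$, since divisibility by a monic polynomial means
 that a remainder vanishes. As $P^{n+r}$ is compact, $Z_M(F^\tau)$ is
 contained in the union of the $W_B$ for small $\tau$. We may take the
 $W_B$ pairwise disjoint. By \eqref{eq:numberB} and Step 2, the set
 $Z_M(F^\tau)$ consists of $\prod_j(d_j)_{k_j}$ real nondegenerate points.

 We fix one small real $\tau\ne0$ which serves for all $M$. The same
 compactness argument and the implicit function theorem show that, for all
 $F\in\cP_{\C}$ near $F^\tau$, the set $Z_M(F)$ has the same number of
 points. They are nondegenerate, and they are real if $F$ is real. A
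 non-empty open subset of $\cP_{\C}$ is Zariski dense, so this is also the
 number for general $F$. We let $\cU$ be a small neighborhood of $F^\tau$ in
 $\cP_{\R}$.

 {\em Step 4: the points are clean.}
 Let $F\in\cU$, and let $(x,z_1,\dots,z_r)\in Z_M(F)\cap W_B$. If $W_B$,
 $\tau$ and $\cU$ were chosen small, then $F_j(x,\cdot)$ is close to
 $F_j^0(x^0,\cdot)$. So it has exactly $m_{ij}$ zeros near $z_i^0$, and they
 all lie at $z_i$. Each remaining zero is the only zero near one of the
 real numbers $\ell_\alpha(x^0)$ with
 $\alpha\in\Lambda_j\setminus\bigcup_iB_i$, and is therefore real and
 simple. By Step 1, these numbers are different from each other, also for
 different $j$, and from the $z_i^0$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ci}]
 Since $\cU$ is Zariski dense, Bertini's theorem gives an $F\in\cU$ for
 which $X=X_1\cap\dots\cap X_c$ is a smooth complete intersection. A line
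 through $o$ meets $X$ at $z_i$ with multiplicity at least $m_i$ if and only
 if every $F_j(x,\cdot)$ vanishes there to order at least $m_i$. If
 $|\mu|>d_j$ for some $j$, there is no such line, and the formula gives $0$.
 Otherwise $m_{ij}:=m_i$ is a contact matrix with $k_j=|\mu|$. The points of
 $Z_M(F)$ are clean, so each line corresponds to exactly $a(\mu)$ of them.
\end{proof}

\begin{example}
 For $C=P^1$, we identify binary forms with polynomials of degree at most
 $d$, and use the coordinates $z-a_j$. Then
 $\varphi_j^\tau(F)=(H_\tau^{-1}F)(a_j)$, so $V_n^\tau$ is spanned by
 \[
    H_\tau\bigl(z^l(z-a_1)\cdots(z-a_{d-n})\bigr)\qquad(0\le l\le n).
 \]
 For $n=1$, put $R=H_\tau\prod_{j<d}(z-a_j)$. The pencil $V_1^\tau$ defines
 the rational function $z+\tau^2R'/R$. For small real $\tau\ne0$ it has two
 real critical points near each $a_j$ $(j<d)$, which gives all $2(d-1)$ of
 them.
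\end{example}

\section{Real singular points on wave fronts}\label{sec:fronts}

In this section $c=1$ and $n\ge2$. We consider the projection
$\pi\colon X\to P^n$ from $o$ of the hypersurface $X=\{F=0\}$ of degree
$d$. An {\em $A_k$-Morin singularity\/} is a map germ which is right-left
equivalent to
\[
   (t,u_1,\dots,u_{n-1})\longmapsto
   (t^{k+1}+u_{k-1}t^{k-1}+\dots+u_1t,\ u_1,\dots,u_{n-1}).
\]
We use the following criterion of Saji, Umehara and Yamada
\cite[Theorem~A.1]{SUY}. Let $f\colon(\C^n,p)\to\C^n$ be a germ of corank
one with Jacobian $\lambda$, and let $\eta$ be a vector field which spans
$\ker df$ along the singular set. Then $f$ is an $A_k$-Morin singularity if
and only if $\lambda=\eta\lambda=\dots=\eta^{k-1}\lambda=0$ and
$\eta^k\lambda\neq0$ at $p$, and the map
$(\lambda,\eta\lambda,\dots,\eta^{k-1}\lambda)$ has rank $k$ at $p$. In this
case the restriction of $f$ to its singular set is a wave front with an
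$A_k$ singularity at $p$ \cite[Corollary~2.11]{SUY}.

\begin{proposition}\label{prop:front}
 For all $n\ge2$ and $d\ge2$, there is a smooth real hypersurface
 $X\subset P^{n+1}\setminus\{o\}$ of degree $d$ with the following
 properties.
 \begin{enumerate}
  \item The complex map $\pi$ has only Morin singularities, and its
        restriction to the singular set is a wave front.
  \item For each type $\mu$ of codimension $n$, exactly
        $(d)_{|\mu|}/a(\mu)$ fibres of $\pi$ have singular points of types
        $A_{m_1-1},\dots,A_{m_r-1}$. These fibres consist of real points.
        No fibre has a type of larger codimension.
 \end{enumerate}
 In particular, all the $d(d-1)\cdots(d-n)$ points of type $A_n$ are real.
\end{proposition}

\begin{proof}
 Let $k<d$. In the chart $x_0=1$, the map
 $(F,x,z)\mapsto(F,\partial_zF,\dots,\partial_z^kF)(x,z)$ is a submersion,
 since the coefficients of $x_0^{d-l}z^l$ $(l\le k)$ vary freely. The same
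 holds in the other charts $x_i=1$. By Sard's theorem, for $F$ outside a
 proper algebraic subset, the differentials of
 $F,\partial_zF,\dots,\partial_z^kF$ are independent wherever these
 functions all vanish. We choose such an $F$ in $\cU$. The case $k=0$ shows
 that $X$ is smooth.

 Suppose that $F(x,\cdot)$ has a zero of order exactly $k+1\ge2$ at $z$.
 After renumbering the affine coordinates, we can write
 $F=v\cdot\bigl(x_1-\psi(z,x_2,\dots,x_n)\bigr)$ near this point, where $v$
 does not vanish. Then $\pi$ is the map
 $(z,x_2,\dots,x_n)\mapsto(\psi,x_2,\dots,x_n)$, for which
 $\lambda=\partial_z\psi$ and $\eta=\partial_z$. The $z$-derivatives of $F$
 and of $x_1-\psi$ are related by an invertible triangular matrix. Hence
 $\partial_z\psi,\dots,\partial_z^k\psi$ vanish at the point and have
 independent differentials, while $\partial_z^{k+1}\psi\neq0$. By the
 criterion, $\pi$ has an $A_k$-Morin singularity, and (1) follows.

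 The count and the reality in (2) follow from Theorem~\ref{thm:lines}. A
 fibre whose type has codimension larger than $n$ would give a point of
 $Z_M(F)$ which is not clean, for some $M$.
\end{proof}

\begin{corollary}
 For each $d\ge3$ there is a smooth real surface of degree $d$ in $P^3$
 whose apparent contour, seen from a real point, has exactly
 $d(d-1)(d-2)$ cusps and $\frac12d(d-1)(d-2)(d-3)$ nodes and no other
 singular points. All of them are real, and both branches at each node are
 real.
\end{corollary}

\begin{proof}
 We take $n=2$ in Proposition~\ref{prop:front}. The contour is smooth except
 at the images of the fibres of types $(3)$ and $(2,2)$. The former are
 cusps. For the latter, the nondegeneracy of \eqref{eq:lines} means that the
 differentials of $F$ with respect to $x$ at the two fold points are
 independent. So the two real branches cross transversally.
\end{proof}

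\begin{example}
 Let $d=3$ and $(\ell_1,\ell_2,\ell_3)=(x_1,x_2,-x_1-x_2)$. In the chart
 $x_0=1$, the surface \eqref{eq:F} is
 \[
     (z-\ell_1)(z-\ell_2)(z-\ell_3)+3\tau^2z=0.
 \]
 It has a triple root exactly when $(\ell_1,\ell_2,\ell_3)$ is a permutation
 of $(-\sqrt3\,\tau,0,\sqrt3\,\tau)$, that is, of $\tau$ times the zeros of
 $\He_3$. These are the six real cusps. For general $d$, this picture
 appears near each of the $\binom d3$ triple points of the arrangement of
 planes.
\end{example}

\appendix
\section{The formula of de Jonqui\`eres}

We recall the complex count used in Section~\ref{sec:results}, with the
notation introduced there.

\begin{proposition}\label{prop:dJ}
 Let $\mu$ be a type of codimension $n$ such that $r\le N-n$ and
 $d-|\mu|>2g-2$. For $V$ in a dense Zariski open subset of the
 Grassmannian, $Z_\mu(V)$ consists of $\delta_\mu$ nondegenerate points.
\end{proposition}

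\begin{proof}
 By the Riemann--Roch theorem, the variety
 \[
   Y:=\bigl\{([F],p_1,\dots,p_r)\in P(H^0(L))\times C^r\,;\,
       \dv F\ge\textstyle\sum m_ip_i\bigr\}
 \]
 is a projective bundle over $C^r$, of dimension $r+N-|\mu|=N-n$. The set
 $Z_\mu(V)$ is the preimage of $P(V)$, which has codimension $N-n$, under
 the map $Y\to P(H^0(L))$. By Kleiman's theorem \cite{Km}, a general $P(V)$
 is transversal to this map and misses the image of the locus where two of
 the $p_i$ coincide. So $Z_\mu(V)$ is finite and its points are
 nondegenerate.

 By de Jonqui\`eres' formula \cite[Chapter~VIII, \S5]{ACGH}, the number of
 these points, in which the $p_i$ are labelled, is the coefficient of
 $t_1\cdots t_r$ in
 \[
    \Bigl(1+\sum_im_i^2t_i\Bigr)^{g}\Bigl(1+\sum_im_it_i\Bigr)^{N-n}.
 \]
 This coefficient is \eqref{eq:dJ}. For $g=0$ it can be computed directly.
 In that case $Y=(P^1)^r\times P^{d-|\mu|}$, and the hyperplane class pulls
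 back to $\xi+\sum m_i\zeta_i$, where $\zeta_i$ and $\xi$ are the hyperplane
 classes of the factors. Its $(d-n)$-th power has degree
 $m_1\cdots m_r\,(d-n)_r$.
\end{proof}

\end{document}
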